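# Validity of the Game Dynamical Equations for All Times in Finite Populations with Proportional Imitation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stochastic game dynamics generated by proportional imitation is compared with the game dynamical (replicator) equations on the entire time axis. For solutions approaching a linearly stable state, the largest deviation that ever occurs in a population of $N$ individuals is shown to be of order $N^{-1/2}$, with Gaussian tails. This is proved for potential games and games close to them, and for all regular evolutionarily stable states whose occupation numbers are integers. If payoff differences of order $1/N$ are tolerated, it holds in arbitrary games. The limiting state may be mixed, and other attractors may be present.

As a consequence, the mean value and (co)variance equations hold uniformly in time. The hypotheses are illustrated by a stable rock–paper–scissors game, in which the game dynamical equations remain valid forever exactly if $N$ is divisible by 3.

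## 1 Introduction

The subject of this paper is the time span over which the *game dynamical equations* describe a finite population. Helbing (1998) derived these equations from pair interactions in which a more successful strategy is imitated at a rate proportional to the expected gain (see also Schlag (1998)). He obtained them as approximate mean value equations of a master equation, and he proposed (co)variance equations for estimating the time interval of their validity.

The rigorous theory goes back to Kurtz (1970), who treated fixed time intervals. The closest results on longer times are the following:

- Benaïm and Weibull (2003) show that the population stays near an attractor for a time exponential in $N$. Zino, Como and Fagnani (2018) prove long-lasting permanence near evolutionarily stable states for imitation in potential games. In their model all strategies but one finally die out.
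- Prodhomme (2020) determines the time scale for each accuracy. For smooth rates and nondegenerate noise, a deviation $\varepsilon$ with $N^{-1/2}\ll\varepsilon\ll1$ occurs after a time $\exp(\mathrm{const}\cdot N\varepsilon^2)$. The approach to the metastable distribution is analyzed by Barbour, Brightwell and Luczak (2025).
- Gast, Bortolussi and Tribastone (2019) justify corrected mean value equations for smooth rates. Their long-time results require a globally attracting rest point, whereas the game dynamical equations are at rest in every pure state.
- Aghaeeyan and Ramazi (2026) show that long-run fluctuations vanish for $N\to\infty$ if there are two strategies and the highest earner is imitated. This rule does not lead to the game dynamical equations.

Proportional imitation has a property that these results do not use: at a rest point, the noise vanishes together with the drift. Let $X(t)$ be the random distribution of strategies and $x(t)$ the deterministic one, and let $x(t)$ converge to a linearly stable rest point. It will be shown that

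- in *every* game, an accuracy $\varepsilon\gg N^{-1/2}$ is kept for a time $e^{cN\varepsilon}$ instead of $e^{cN\varepsilon^2}$ (section 3),
- in the cases named in the abstract, it is kept *forever* (section 4):
$$\mathbb P\Big(\sup_{0\le t<\infty}|X(t)-x(t)|>\varepsilon\Big)\le Ce^{-cN\varepsilon^2},$$
- the (co)variance equations and the corrected mean values then have errors of order $N^{-3/2}$ for all times (section 5), and
- evolutionary stability alone does not suffice for the infinite horizon, and the time $e^{cN\varepsilon}$ cannot be improved in general (section 6).

The second statement is the main result. It is to be expected for pure rest points, which are absorbing, and for two strategies in one population. For general mixed rest points I know of no earlier result of this kind. The geometric tool is known from the *perceptron cycling theorem*, and its sources are given in section 4.2.

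## 2 The master equation and the game dynamical equations

Consider $A$ subpopulations $a$ of sizes $N_a=\mu_aN$, with fixed rational $\mu_a>0$, and $S$ strategies $i$. If $n_i^a$ are the *occupation numbers*, the *state* $X=(n_i^a/N_a)$ lies in a product $\mathcal X$ of simplices. Differences of states lie in
$$H:=\Big\{z:\ \sum_i z_i^a=0\text{ for all }a\Big\}.$$
The *expected success* $E_a(i,y)$ of strategy $i$ in state $y$ may be any $C^3$ function on a neighborhood of $\mathcal X$. Helbing's choice is $E_a(i,y)=\sum_{b,j}A_{ab}(i,j)y_j^b$. All coefficients are taken to be independent of time.

A switch from $i$ to $j$ in subpopulation $a$ changes $y$ into $y+v/N$, where $v=(e_j^a-e_i^a)/\mu_a$. In the master equation it has the rate $N\beta_v(y)$ with
$$\beta_v(y):=\mu_ay_i^a\Big[w_a(j,i)+\nu_a\,y_j^a\big(E_a(j,y)-E_a(i,y)\big)_+\Big].\tag{1}$$
Here $s_+:=\max(s,0)$, the $\nu_a>0$ are *contact rates*, and the $w_a(j,i)\ge0$ are rates of *spontaneous* changes. The *drift*, the *diffusion matrix* and the *activity* are
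$$F:=\sum_v\beta_v\,v,\qquad Q:=\sum_v\beta_v\,vv^{\mathsf T},\qquad \beta:=\sum_v\beta_v .$$
The functions $Q$ and $\beta$ are Lipschitz continuous, and $F$ is $C^3$ because $s_+-(-s)_+=s$.

Let $x(t)$ solve $\dot x=F(x)$ with the nonrandom initial value $x(0)=X(0)$. For $w_a\equiv0$ these are the *game dynamical equations*
$$\dot x_i^a=\nu_a\,x_i^a\Big[E_a(i,x)-\sum_jx_j^aE_a(j,x)\Big].\tag{2}$$

A rest point $x^*\in\mathcal X$ is called a *sink* if all eigenvalues of $DF(x^*)$ on $H$ have negative real parts. It may lie on the boundary of $\mathcal X$. Throughout, $x^*$ is a sink, and $X(0)$ lies in a fixed compact subset $D$ of its basin of attraction. The letters $c,C,K$ denote positive constants that may change from line to line. They depend on the model and on $D$, but not on $N$, on $\varepsilon$ or on time.

By Lyapunov's theorem, $H$ has a scalar product $\langle\cdot,\cdot\rangle$ with norm $|\cdot|$, and there are $\lambda,\rho>0$, such that
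$$\langle z,DF(y)z\rangle\le-\lambda|z|^2\qquad\text{for }|y-x^*|\le\rho .\tag{3}$$
For $y,y'$ in this ball, integration along the segment gives
$$\langle y-y',F(y)-F(y')\rangle\le-\lambda|y-y'|^2.\tag{4}$$
By compactness of $D$ there is a time $t_0$ with
$$|x(t)-x^*|\le\rho/2\quad(t\ge t_0),\qquad |x(t)-x^*|\le Ke^{-\lambda t}\quad(t\ge0).\tag{5}$$

## 3 Reliability over exponentially long times

In this section spontaneous changes are allowed. Put $\beta^*:=\beta(x^*)$ and let $0<\varepsilon\le\rho/2$. With a Lipschitz constant $L$ of $F$, define the *weighted deviation*
$$Y(t):=e^{(L+\lambda)(t_0-t)_+}\big(X(t)-x(t)\big),$$
and let $\sigma$ be the first time at which $|Y|\ge\varepsilon$. Before $\sigma$ the following holds:

- The drift $d(t)$ of $Y$ satisfies $\langle Y,d\rangle\le-\lambda|Y|^2$. For $t<t_0$ this is due to the weight, and for $t\ge t_0$ to (4) and (5).
- The jumps of $Y$ have lengths at most $K/N$.
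- Their total rate is $N\beta(X)\le KNh(t)$, where $h(t):=\varepsilon+\beta^*+e^{-\lambda t}$.

For a constant $\eta\in(0,1]$ to be chosen, put
$$\theta(t):=\frac{\eta N\varepsilon}{h(t)},\qquad m(t):=\varepsilon\,\theta(t),\qquad f(t,y):=e^{-m(t)}\cosh\big(\theta(t)|y|\big).$$
Since $\theta$ is increasing, $\partial_tf\le0$ for $|y|\le\varepsilon$. The Hessian of $f$ has norm at most $\theta^2f$. Since $\theta\le N$, the function $f$ changes only by a bounded factor along a jump. With $s:=\theta|Y|$, Taylor's formula therefore bounds the drift of $f(t,Y(t))$ before $\sigma$ by
$$f\cdot\Big[-\lambda s\tanh s+K_0\frac{\theta^2h}{N}\Big]=f\cdot\big[-\lambda s\tanh s+K_0\eta\,m\big],\tag{6}$$
where $K_0$ does not depend on $\eta$. Choose $\eta$ so that $K_0\eta\le\lambda/8$, and suppose first that $m(0)\ge4$.

If $s\ge m/4$, then $\tanh s\ge1/2$, and (6) is not positive. If $s<m/4$, then (6) is at most $(\lambda m/8)e^{-3m/4}\le\lambda e^{-m/2}$. Moreover, $f\ge1/2$ at time $\sigma$. Dynkin's formula now gives
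$$\tfrac12\,\mathbb P(\sigma\le T)\le e^{-m(0)}+\lambda\int_0^Te^{-m(t)/2}\,dt .$$
Let $\alpha:=\eta N\varepsilon^2/4\ge1$. Because $h\le2\max(\varepsilon+\beta^*,e^{-\lambda t})$, the integrand is at most
$$e^{-\alpha/(\varepsilon+\beta^*)}+\exp(-\alpha e^{\lambda t}).$$
The integral of the last term over $[0,\infty)$ is at most $e^{-\alpha}/\lambda$.

Two cases remain. If $m(0)<4$, then $N\varepsilon^2$ is bounded, and the estimate below is trivial for large $C$. Values $\varepsilon>\rho/2$ are covered by decreasing $c$, since $\mathcal X$ is bounded. We have obtained:

**Result 1.** *For every sink and all $N$, $\varepsilon>0$ and $T>0$,*
$$\mathbb P\Big(\sup_{t\le T}|X(t)-x(t)|>\varepsilon\Big)\le Ce^{-cN\varepsilon^2}+CT\exp\Big(-\frac{cN\varepsilon^2}{\varepsilon+\beta^*}\Big).\tag{7}$$

Without spontaneous changes, all strategies used in a subpopulation at $x^*$ are equally successful. Hence $\beta^*=0$, and the last term of (7) becomes $CTe^{-cN\varepsilon}$. In particular, the choice $T=N$ yields
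$$\mathbb P\Big(\sup_{t\le N}|X(t)-x(t)|>\varepsilon\Big)\le Ce^{-cN\varepsilon^2}.\tag{8}$$
Indeed, only $\varepsilon\ge N^{-1/2}$ has to be considered, and then $Ne^{-cN\varepsilon/2}$ is bounded.

## 4 Reliability for all times

From now on let $w_a\equiv0$. Some restriction of this kind is necessary: if all spontaneous rates are positive, the process is irreducible and eventually visits every state. The proportional rule matters as well. If the readiness to imitate is always positive, as in Helbing's alternative exponential ansatz, each subpopulation finally uses a single strategy.

### 4.1 Approach to the rest point

Put $U(y):=N^2|y-x^*|^2$. By (4) and $\beta(y)\le K|y-x^*|$, the generator $\mathcal L$ of the process satisfies
$$\mathcal LU\le-2\lambda U+K\sqrt U\le-\lambda U+K_1\qquad\text{for }|y-x^*|\le\rho.\tag{9}$$
Fix $R_0$ with $R_0^2>K_1/(1-e^{-\lambda})$.

Sets of states $G_N$ shall be called *accessible* if there is a $p\in(0,1)$ with the following property for all large $N$: from each state with $U\le R_0^2$, the process reaches $G_N$ within one time unit with probability at least $p$.

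Let $\tau$ be the entrance time into an accessible set. Let $\zeta$ be the minimum of $\tau$ and the first time $t\ge t_0$ with $|X(t)-x^*|>\rho$. Define
$$q_k:=\mathbb P(\zeta>t_0+k),\qquad u_k:=\mathbb E\big[U(X(t_0+k));\ \zeta>t_0+k\big].$$
From (9), and from accessibility combined with Markov's inequality, we find
$$u_{k+1}\le e^{-\lambda}u_k+K_1q_k,\qquad q_{k+1}\le\frac{p}{R_0^2}\,u_k+(1-p)\,q_k .$$
The nonnegative matrix of this system has spectral radius less than 1, because $(1-e^{-\lambda})p>K_1p/R_0^2$. Since $u_0\le\rho^2N^2$, it follows that $q_k\le CN^2e^{-ck}$.

By (5) and (8), the ball $|y-x^*|\le\rho$ is left during $[t_0,N]$ with probability at most $Ce^{-cN}$. Consequently,
$$\mathbb P(\tau>t)\le CN^2e^{-ct}+Ce^{-cN}.\tag{10}$$
This holds first for $t\le N$, and then by monotonicity for all $t$.

To verify accessibility, it suffices to find a path to $G_N$ with a bounded number $n$ of switches, each of rate at least some fixed $c>0$. Along such a path $|y-x^*|\le K/N$, so that the total rate is at most $K$. The path is then followed within one time unit with probability at least $c^ne^{-K}/n!$.

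Let $\mathcal X^*$ be the face of $\mathcal X$ on which only strategies present at $x^*$ are used, and let $H^*$ be its tangent space. Imitation cannot lead out of $\mathcal X^*$.

If $x_i^{*a}=0$, then $z\mapsto z_i^a$ is a left eigenvector of $DF(x^*)$. Its eigenvalue is $\nu_a[E_a(i,x^*)-E_a(j,x^*)]$, where $j$ is any strategy with $x_j^{*a}>0$. This eigenvalue is negative. Near $x^*$, the switch from $i$ to $j$ therefore has a rate of at least $cn_i^a$. For $U\le R_0^2$ only a bounded number of individuals use such strategies $i$, and they can switch one after another. Hence there is a constant $R_1$ for which the sets
$$G_N^0:=\{\text{states }y\in\mathcal X^*:\ |y-x^*|\le R_1/N\}\tag{11}$$
are accessible.

An accessible set shall be called a *trap* if it cannot be left and lies within a distance $R/N$ of $x^*$, with $R$ independent of $N$. Traps are constructed in sections 4.3 and 4.4.

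### 4.2 An invariant convex set

Even in a potential game an advantageous switch can lower the potential, because it can overshoot the hyperplane on which the two strategies are equally successful. One has to exclude that infinitely many overshoots add up.

The reason why they do not is the boundedness of iterated projections onto finitely many hyperplanes. This fact is due to Aharoni, Duchet and Wajnryb (1984) and Meshulam (1996). It is closely related to the perceptron cycling theorem (Block and Levin (1970), Amaldi and Hauser (2005)). Similar convex sets are used by Dupuis and Ishii (1991). A proof of the uniform version needed here is included for completeness.

Let $(\cdot,\cdot)$ be a scalar product on $H^*$ with norm $\|\cdot\|$, and let $\mathcal U$ be a finite set of unit vectors. For $u\in\mathcal U$ put
$$P_uz:=z-(u,z)u,\qquad \pi_u(z):=P_uz+u .$$
Applying the maps $\pi_u$ along a finite word $W$ with letters in $\mathcal U$ gives an affine map $z\mapsto P_Wz+c_W$ with $\|P_W\|\le1$. Write $\Delta^2:=\|z\|^2-\|P_Wz\|^2$. Then there is a constant $C_{\mathcal U}$ with
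$$\|z-P_Wz\|\le C_{\mathcal U}\,\Delta,\qquad \|c_W\|\le C_{\mathcal U}\qquad\text{for all }W,z.\tag{12}$$

This is shown by induction on the size of $\mathcal U$, the empty set being trivial. Let $C'$ be a constant valid for all proper subsets. Let $V$ be the span of $\mathcal U$, and let $z_V$ be the orthogonal projection of $z$ onto $V$. Only words containing every letter have to be considered.

Given $u$, let $z'$ be the image of $z$ under the linear projections that precede the first occurrence of $u$. Norms do not increase along the word. Thus $\|z-z'\|\le C'\Delta$ and
$$(u,z')^2=\|z'\|^2-\|P_uz'\|^2\le\Delta^2 .$$
Hence $|(u,z)|\le(C'+1)\Delta$ for every $u$, which implies $\|z_V\|\le C''\Delta$ with some $C''>1$. As $P_W$ fixes $V^\perp$, we get $\|z-P_Wz\|\le2\|z_V\|\le2C''\Delta$. This is the first inequality. It also follows that $P_W$ has norm at most $q:=(1-C''^{-2})^{1/2}<1$ on $V$.

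For the second inequality, cut $W$ into successive shortest blocks containing every letter, and a remainder that lacks some letter. A block without its last letter also lacks a letter. The translation part of each block therefore has norm at most $C'+1$, and it lies in $V$. Summing a geometric series gives $\|c_W\|\le(C'+1)/(1-q)+C'$. This proves (12).

Now let $\mathcal U$ consist of the vectors $v/\|v\|$ of all switches within $\mathcal X^*$. Let $B$ be the closed convex hull of the images of the unit ball under all words, including the empty one. Since the maps $\pi_u$ are affine, (12) gives
$$\{\|z\|\le1\}\subset B\subset\{\|z\|\le\Lambda\},\qquad \pi_u(B)\subset B,\tag{13}$$
where $\Lambda:=1+C_{\mathcal U}$.

### 4.3 Potential games and nearby games

Let $M$ be the derivative of the vector $(E_a(i,\cdot))$ at $x^*$. For weights $\omega_a>0$ define
$$\psi(y,z):=-\sum_{a,i}\omega_a\,y_i^a\,(Mz)_i^a\qquad(y,z\in H^*).$$
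Consider the following condition.

**(P)** *For some weights and some scalar product on $H^*$, with $\Lambda$ as in (13),*
$$|\psi(y,z)-(y,z)|\le\frac{\|y\|\,\|z\|}{4\Lambda}\qquad\text{for all }y,z\in H^*.$$

In a *potential game* one has $\omega_aE_a(i,y)=\partial\Phi/\partial y_i^a$ for some function $\Phi$. Examples are congestion games and linear games with $\omega_aA_{ab}(i,j)=\omega_bA_{ba}(j,i)$. The form $\psi$ is then symmetric. Introduce the scalar product
$$[y,z]:=\sum_{a,i:\ x_i^{*a}>0}\frac{\omega_a\,y_i^az_i^a}{\nu_a\,x_i^{*a}}$$
on $H^*$. Differentiation of (2) gives $[y,DF(x^*)z]=-\psi(y,z)$. So $DF(x^*)$ is self-adjoint on $H^*$, and since its eigenvalues are negative, $\psi$ is positive definite.

Therefore *every sink of a potential game satisfies* (P), with $(\cdot,\cdot)=\psi$. Because of the margin $1/(4\Lambda)$, the condition persists under all sufficiently $C^1$-small perturbations of the game.

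Assume (P). Put $r:=R_2/N$, and let $G_N$ be the set of states $y\in\mathcal X^*$ with $y-x^*\in rB$. Choose $R_2\ge2\max\|v\|$ so large that $G_N\supset G_N^0$. Then $G_N$ is accessible.

Let $y=x^*+z\in G_N$, and let the switch $v$ from $i$ to $j$ have a positive rate at $y$. This requires
$$0<E_a(j,y)-E_a(i,y)=-\frac{\mu_a}{\omega_a}\,\psi(v,z)+O(\|z\|^2).$$
With $u:=v/\|v\|$ and $\|z\|\le\Lambda r$, we obtain for large $N$
$$(u,z)\le\frac{\|z\|}{4\Lambda}+K\|z\|^2\le\frac r2 .$$
The length of the jump thus satisfies $\|v\|/N\le r/2\le r-(u,z)$. So $z+v/N$ lies on the segment between $z$ and
$$z+\big(r-(u,z)\big)u=r\,\pi_u(z/r).$$
By (13), both endpoints belong to the convex set $rB$. Hence $G_N$ cannot be left, and it is a trap.

### 4.4 Evolutionarily stable states

Symmetry can be dispensed with if the rest point is itself a state of the finite population.

**(E)** *For some weights, $\psi(z,z)>0$ for all $z\in H^*\setminus\{0\}$, and all numbers $N_ax_i^{*a}$ are integers.*

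For one population, a sink with the first property is a *regular evolutionarily stable state*, and every such state is a sink (Taylor and Jonker (1978)). For linear games with rational payoffs $x^*$ is rational, so that the second property holds for all multiples $N$ of a fixed integer.

Assume (E). The state $x^*$ is absorbing. Let $y=x^*+z\ne x^*$ be a state in $\mathcal X^*$ with $|z|=O(1/N)$. For large $N$,
$$\sum_{a,i}\omega_az_i^aE_a(i,y)=-\psi(z,z)+O(|z|^3)\le-c|z|^2 .$$
So there is a subpopulation $a$ with
$$c|z|^2\le-\sum_iz_i^aE_a(i,y)=\frac1\ell\sum_{i,j}(z_i^a)_+(-z_j^a)_+\big[E_a(j,y)-E_a(i,y)\big],$$
where $\ell:=\sum_i(z_i^a)_+=\sum_j(-z_j^a)_+\le K|z|$. Hence there are $i,j$ with $z_i^a>0>z_j^a$ and
$$E_a(j,y)-E_a(i,y)\ge c|z|\ge c/N .$$
By (1), the rate of the switch from $i$ to $j$ is bounded below independently of $N$. By integrality, this switch lowers $\sum_{a,i}|n_i^a-N_ax_i^{*a}|$ by 2. A bounded number of such switches leads from $G_N^0$ to $x^*$. Thus $\{x^*\}$ is a trap.

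### 4.5 The infinite time horizon

Let $\tau$ be the entrance time into a trap. By (10), $\tau\le N$ except with probability $Ce^{-cN}$. If $\tau\le N$, then for all $t\ge N$ and large $N$
$$|X(t)-x(t)|\le R/N+Ke^{-\lambda N}\le N^{-1/2}.$$
The times $t\le N$ are covered by (8). Bounded $N$ and $\varepsilon<N^{-1/2}$ are covered by enlarging $C$. This proves the main result.

**Result 2.** *Let there be no spontaneous changes, and let the sink $x^*$ satisfy* (P) *or* (E). *Then, for all $\varepsilon>0$,*
$$\mathbb P\Big(\sup_{0\le t<\infty}|X(t)-x(t)|>\varepsilon\Big)\le Ce^{-cN\varepsilon^2}.\tag{14}$$
*Moreover, there is a constant $R$ such that, for all $t\ge0$,*
$$\mathbb P\Big(\sup_{s\ge t}|X(s)-x^*|>R/N\Big)\le CN^2e^{-ct}+Ce^{-cN}.\tag{15}$$

According to (15), after a time of order $\log N$ the population differs from the rest point by a *bounded number of individuals*, with high probability forever. It need not come to rest.

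Suppose that all rest points of a potential game are hyperbolic. Then there are finitely many of them. Every solution converges to one, since $\Phi$ increases strictly along nonconstant solutions. The stable manifolds of the rest points that are not sinks have measure zero. In such a game, Result 2 therefore applies in a neighborhood of *almost every initial distribution*.

### 4.6 Arbitrary sinks and small tolerances

Conditions (P) and (E) become unnecessary if imitation ceases when almost nothing can be gained. Let the process be stopped at the first time $\tau$ at which, in every subpopulation, the successes of the strategies in use differ by at most $\kappa/N$.

For a sufficiently large constant $\kappa$, all states of $G_N^0$ are stopping states. So (10) applies to $\tau$. Together with (8) it shows that, except with probability $Ce^{-cN\varepsilon^2}$, we have $\tau\le N$ and $|X-x|\le\varepsilon$ up to time $\tau$.

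It suffices to treat large $N$ and $N^{-1/2}\le\varepsilon\le\varepsilon_0$ with a small fixed $\varepsilon_0\le\rho/2$. The closed $\varepsilon_0$-neighborhood of the solutions starting in $D$ contains no rest point except $x^*$. By compactness and (4), $|F(y)|\ge c|y-x^*|$ holds there.

At a stopping state $|F|\le K/N$. Hence $|X(\tau)-x^*|\le K/N\le\varepsilon$ and $|x(\tau)-x^*|\le2\varepsilon$. By (4), the distance of $x(t)$ from $x^*$ does not increase afterwards. The deviation therefore never exceeds $3\varepsilon$.

**Result 3.** *Let $x^*$ be any sink of* (2) *in any game. If $\kappa$ is large enough, the stopped process satisfies* (14) *for all $N$.*

## 5 Expected and most probable behavioral distribution

Let the hypotheses of Result 2 hold, and write $\delta:=X-x$. Integration of (14) gives
$$\mathbb E\sup_{t\ge0}|\delta(t)|^k\le C_kN^{-k/2}\qquad(k\ge1).\tag{16}$$
With $J(t):=DF(x(t))$, let $\Sigma$ and $\xi$ be the solutions of
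$$\dot\Sigma=J\Sigma+\Sigma J^{\mathsf T}+Q(x),\qquad \dot\xi=J\xi+\tfrac12D^2F(x):\Sigma,\tag{17}$$
with vanishing initial values. The colon denotes contraction over both derivative indices. Up to scaling, the first equation is Helbing's *approximate (co)variance equation*. The second is the term of order $1/N$ of his *corrected mean value equation*.

For $\Gamma:=\mathbb E\,\delta\delta^{\mathsf T}$, the master equation gives exactly
$$\frac{d}{dt}\mathbb E\delta=\mathbb E[F(X)-F(x)],$$
$$\dot\Gamma=\mathbb E\big[(F(X)-F(x))\delta^{\mathsf T}+\delta(F(X)-F(x))^{\mathsf T}\big]+\frac1N\,\mathbb E\,Q(X).$$
We expand $F$ around $x$, use the Lipschitz continuity of $Q$, and apply (16). Uniformly in $t$, this yields
$$\frac{d}{dt}\mathbb E\delta=J\,\mathbb E\delta+\tfrac12D^2F(x):\Gamma+O(N^{-3/2}),$$
$$\dot\Gamma=J\Gamma+\Gamma J^{\mathsf T}+\frac{Q(x)}N+O(N^{-3/2}).$$
No derivative of $Q$ occurs, so the kink of the rates (1) does no harm.

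By (3) and (5), the propagator of $\dot z=J(t)z$ from time $s$ to time $t$ has norm at most $Ce^{-\lambda(t-s)}$ on $H$. Thus $\Sigma$ and $\xi$ are bounded. Variation of constants gives first $\Gamma=\Sigma/N+O(N^{-3/2})$ and then $\mathbb E\delta=\xi/N+O(N^{-3/2})$, again uniformly in $t$. The covariance matrix differs from $\Gamma$ by $O(N^{-2})$.

Finally, there are at most $(N+1)^{AS}$ states. A *most probable* state $\widehat X(t)$ therefore has probability at least $(N+1)^{-AS}$. Comparison with (14) bounds its distance from $x(t)$.

**Result 4.** *Under the hypotheses of Result 2, uniformly in $t\in[0,\infty)$,*
$$\mathbb EX(t)=x(t)+\frac{\xi(t)}N+O(N^{-3/2}),\qquad \operatorname{Cov}X(t)=\frac{\Sigma(t)}N+O(N^{-3/2}),$$
$$\widehat X(t)=x(t)+O\Big(\sqrt{\log N/N}\Big).$$

If $x(0)$ stays away from $x^*$, then $Q(x(0))$ and hence $\Sigma(1)$ stay away from zero. The order $N^{-1/2}$ in (14) and (16) is therefore *optimal*. On the other hand, (15) shows that the (co)variances drop to $O(N^{-2})$ for $t\ge C\log N$.

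## 6 Cyclic competition between three strategies

As an example, take one population with $\nu=1$ and the rock–paper–scissors payoffs
$$E(i,y)=(\underline Ay)_i,\qquad \underline A=\begin{pmatrix}0&-l&g\\ g&0&-l\\ -l&g&0\end{pmatrix},\qquad g>l>0 .\tag{18}$$
With the Euclidean norm, $z\cdot\underline Az=-\tfrac12(g-l)|z|^2$ on $H$. Hence $x^*=(\frac13,\frac13,\frac13)$ is a regular evolutionarily stable state, and it attracts the whole interior of the simplex (Hofbauer and Sigmund (1988)). If 3 divides $N$, condition (E) holds.

Now let $z\in H\setminus\{0\}$ and $\varphi:=\underline Az$. After a cyclic renumbering, $z_1$ is a largest component and $z_1>z_3$. There are two cases:

- If $z_2>z_3$, then $\varphi_2-\varphi_3=g(z_1-z_2)+l(z_1-z_3)>0$.
- If $z_2\le z_3$, then $\varphi_1-\varphi_3=g(z_3-z_2)+l(z_1-z_2)>0$.

In both cases some pair satisfies $z_j>z_i$ and $\varphi_j>\varphi_i$. By compactness of the unit circle, the pair can be chosen so that
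$$z_j-z_i\ge c|z|,\qquad \varphi_j-\varphi_i\ge c|z| .\tag{19}$$
At an interior state $x^*+z$, the switch from $i$ to $j$ then has a positive rate. It increases $|z|$ by at least $(z_j-z_i)/(N|z|)\ge c/N$.

If 3 does not divide $N$, then $z\neq0$ in every state. So the boundary can be reached from every state. As the number of states is finite, it is reached almost surely, and it is never left again.

The time at which the accuracy $\varepsilon$ is lost can also be found. Let $\varepsilon$ be so small that all fractions exceed $1/6$ for $|z|\le2\varepsilon$. In this region the switch (19) has a rate of at least $cN|z|$, the total rate is at most $KN|z|$, and $N|z|\ge1/3$. With a probability of at least some fixed $p\in(0,1)$, this switch is the next one and occurs within one time unit.

From any state, the region $|z|>2\varepsilon$ is therefore reached within $n:=\lceil KN\varepsilon\rceil$ time units with probability at least $p^n$. The probability that $\lceil p^{-2n}\rceil$ successive attempts fail is at most $\exp(-p^{-n})$. Furthermore, $|x(t)-x^*|\le\varepsilon$ holds after a time of order $\log(1/\varepsilon)$. This bounds the time in question from above, and (7) bounds it from below.

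**Result 5.** *Consider the game* (18) *with initial states in a compact subset of the interior.*

- *If 3 divides $N$, Results 2 and 4 hold.*
- *Otherwise a strategy dies out almost surely, although $x(t)\to x^*$. For small $\varepsilon$ and $N\varepsilon^2\to\infty$, the first time with $|X(t)-x(t)|>\varepsilon$ lies between $e^{cN\varepsilon}$ and $e^{CN\varepsilon}$ with probability tending to 1.*

Property (19) and evolutionary stability persist under small changes of $\underline A$. Consequently, there is an *open set* of games in which (14) holds if $Nx^*$ is an integer vector, while a strategy dies out almost surely if it is not. The integrality in (E) can therefore not be omitted.

Harks (2026) extends the perceptron cycling theorem to nonsymmetric positive definite forms, provided that a nearly *best* step is always chosen. In the example the escape is possible because proportional imitation admits *every* advantageous switch.

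## 7 Summary and Conclusions

For proportional imitation, the game dynamical equations have been shown to describe a finite population on the whole time axis, with the optimal error $N^{-1/2}$. This holds for the sinks of potential games and nearby games, and for regular evolutionarily stable states with integer occupation numbers. In these cases the mean value and (co)variance equations need no time restriction either. For arbitrary sinks an accuracy $\varepsilon$ is kept for a time $e^{cN\varepsilon}$, which is sharp in general, and a tolerance of order $1/N$ extends this time to infinity.

The statements for all times require the absence of spontaneous changes, whereas Result 1 does not. Nothing is claimed for solutions that approach saddle points, cycles or chaotic attractors.
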